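\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bB{\mathbf{B}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\sD{\mathscr{D}}
\newcommand\sfp{\mathsf{p}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
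\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for RVML with specular reflection]
{A short proof of local well-posedness for the relativistic
Vlasov--Maxwell--Landau system with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local well-posedness theorem of Dong, Guo, Ouyang,
and Yastrzhembskiy for the relativistic Vlasov--Maxwell--Landau system in a
bounded, possibly non-convex, $C^{1,1}$ domain with a specularly reflecting,
perfectly conducting wall. The solution comes from a contraction built on a
time-independent linear operator. The only kinetic Calder\'on--Zygmund estimate
we need is the steady one with constant coefficients, and an interpolation
inequality in time replaces the descent through temporal derivatives. We recover
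every conclusion of the theorem. Our smallness threshold, however, depends on an
upper bound for the higher norms of the data, and our momentum weight depends on
the number of temporal derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $\Omega\subset\bR^3$ be a bounded domain with outer unit normal $n_x$. A
particle at time $t$ has a position $x\in\Omega$ and a momentum $p\in\bR^3$; its
energy and velocity are
$$
p_0=(1+|p|^2)^{1/2},\qquad v=v(p)=p/p_0 .
$$
The boundary $\partial\Omega\times\bR^3$ of the phase space consists of the
outgoing and incoming parts $\gamma_\pm=\{\pm p\cdot n_x>0\}$ and the grazing set
$\gamma_0=\{p\cdot n_x=0\}$.

With physical constants normalized, the relativistic Vlasov--Maxwell--Landau
(RVML) system for the ion and electron densities $F^\pm$ and the field
$(\bE,\bB)$ reads
\begin{equation}\label{RVML}
\begin{aligned}
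&\partial_tF^\pm+v\cdot\nabla_xF^\pm\pm(\bE+v\times\bB)\cdot\nabla_pF^\pm
   =\cC(F^\pm,F^++F^-),\\
&\partial_t\bE-\curl\bB=-\int v\,(F^+-F^-)\,dp,\qquad \partial_t\bB+\curl\bE=0,\\
&\dv\bE=\int(F^+-F^-)\,dp,\qquad \dv\bB=0 .
\end{aligned}
\end{equation}
Here
$$
\cC(F,G)(p)=\nabla_p\cdot\int_{\bR^3}\Phi(p,q)
\big(G(q)\nabla_pF(p)-F(p)\nabla_qG(q)\big)\,dq ,
$$
and $\Phi$ is the kernel \eqref{kernel}. On $\partial\Omega$ we require
$\bE\times n_x=0$, $\bB\cdot n_x=0$, and the specular reflection boundary
condition (SRBC)
$$
F^\pm(t,x,p)=F^\pm(t,x,R_xp),\qquad R_xp=p-2(p\cdot n_x)n_x .
$$
We consider solutions close to the J\"uttner equilibrium $J=e^{-p_0}$.

In a periodic box such solutions were constructed by Strain and Guo \cite{SG}.
Their method differentiates the system in $x$, and this is not possible near a
wall: the grazing set creates singularities in non-convex domains \cite{K}, and a
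magnetic field can create them even on a half line \cite{G}. For the Landau
equation with the SRBC, Guo, Hwang, Jang, and Ouyang \cite{GHJO} reflected the
solution across the wall and applied hypoelliptic estimates in the whole space.
This mirror extension was developed further in \cite{DGO,DGY,S,Z}. Other boundary
conditions for the Landau equation without fields are treated in \cite{OW}.

Local well-posedness of \eqref{RVML} is due to Dong, Guo, Ouyang, and
Yastrzhembskiy \cite{DGOY}, and the solutions were continued globally in
\cite{DGY2}. We know of no other proof. The strategy of \cite{DGOY} is to
differentiate only in $t$, and to recover regularity at a fixed time from
div-curl estimates and from steady $L_r$ estimates for the kinetic equation.
It is carried out there by means of steady and unsteady $L_r$ theories with rough
coefficients (based on \cite{DY}), four notions of weak solution, two nested
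iterations, and a descent through a hierarchy of exponents and weights.

We keep that strategy and show that none of this apparatus is needed.
Theorem \ref{main} says, informally, that small compatible data generate a unique
small strong solution on any prescribed time interval, with all the bounds stated
in \cite{DGOY}. In one respect it is weaker than the statement printed there: the
smallness threshold depends on an upper bound for a norm of the data that is only
assumed finite in \cite{DGOY}. Remark \ref{compare} explains why this excludes no
data for which the conclusion can hold, and why the weight must depend on the
number of temporal derivatives.

\section{Notation and conventions}\label{sec2}

\begin{itemize}
\item \textit{Geometry.} $\Sigma^T=(0,T)\times\Omega\times\bR^3$,
$Y=\partial_t+v\cdot\nabla_x$, $\mathbf R=\operatorname{diag}(1,1,-1)$.

\item \textit{The kernel.} With $\varrho=p_0q_0-p\cdot q$,
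\begin{equation}\label{kernel}
\begin{aligned}
\Phi(p,q)&=\frac{\varrho^2}{p_0q_0(\varrho^2-1)^{3/2}}\,\mathsf S,\\
\mathsf S&=(\varrho^2-1)I-(p-q)\otimes(p-q)+(\varrho-1)(p\otimes q+q\otimes p).
\end{aligned}
\end{equation}
Recall that $\Phi(p,q)(v(p)-v(q))=0$ (see \cite{SG}). For a scalar or vector
function $g$ we put
$$
\sigma[g](p)=\int\Phi(p,q)\sqrt{J(q)}\,g(q)\,dq,\qquad \sigma=\sigma[2\sqrt J].
$$

\item \textit{Weights.} The letter $\omega$ denotes a function
$\min(p_0,L)^\kappa$ with $1\le L\le\infty$ and $0\le\kappa\le\theta$, where
$\theta$ is the number in Theorem \ref{main}. Thus $\omega\ge1$ is radial and
$|\nabla\omega|\le\theta\omega/p_0$. We write
$\|u\|_{L_{s,\omega}}=\|\omega u\|_{L_s(\Omega\times\bR^3)}$ and
$$
\|u\|_{S_{s,\omega}}=\big\||u|+|v\cdot\nabla_xu|+|\nabla_pu|+|D_p^2u|\big\|_{L_{s,\omega}} .
$$
A number $\kappa$ in the place of a weight means $p_0^\kappa$. An omitted weight
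equals $1$.

\item \textit{Energy spaces.} For a triple $U=(f,\bE,\bB)$ with $f=(f^+,f^-)$,
$$
\|U\|_{H_\omega}^2=\|f\|^2_{L_{2,\omega}}+\|(\bE,\bB)\|^2_{L_2(\Omega)},\qquad
\|U\|_{V_\omega}^2=\|U\|^2_{H_\omega}+\|\nabla_pf\|^2_{L_{2,\omega}} .
$$
The same symbols are used for functions of $(x,p)$ alone, which we regard as
triples with zero field. The dual $V'$ is taken with respect to $H$, so its
kinetic elements are $\eta_0+\nabla_p\cdot\eta_1$ with $\eta_0,\eta_1\in L_2$.
We abbreviate $L_2(0,T;V)$ to $L_2V$, and similarly for other spaces.

\item \textit{Transport with reflection.} Let $\sD$ be the set of compactly
supported Lipschitz functions on $\overline\Omega\times\bR^3$ that satisfy the
SRBC. We define $\cT u$ by
$$
\langle\cT u,\phi\rangle=-\int_{\Omega\times\bR^3}u\,v\cdot\nabla_x\phi\,dxdp,
\qquad\phi\in\sD .
$$
A function $u\in S_{s,\omega}$ is \emph{specular} if $\cT u=v\cdot\nabla_xu$.
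Lemma \ref{traces} relates this to the SRBC for traces.

\item \textit{Conventions.} Constants $N$ may depend on
$m,\theta,r_1,\dots,r_4,\Omega,T$ and on the Lebesgue exponents involved, but not
on $L$ or on the data. The norms that we evaluate at a fixed time are lower
semicontinuous on $H$. Hence bounds pass to limits in $H$, and for functions in
$C([0,T];H)$ a bound for a.e.\ $t$ holds for all $t$.
\end{itemize}

\section{Main results}\label{sec3}

Write $F^\pm=J+\sqrt Jf^\pm$. For triples $U=(f,\bE,\bB)$ and
$\tilde U=(\tilde f,\tilde\bE,\tilde\bB)$, and with $g=f^++f^-$, let
$\cQ=(\cQ^+,\cQ^-)$ be given by
\begin{equation}\label{Q}
\cQ^\pm(U,\tilde U)=\Big(\nabla_p-\frac v2\Big)\cdot
\Big(\sigma[g]\nabla_p\tilde f^\pm-\big(\sigma[\nabla_pg]\pm(\bE+v\times\bB)\big)\tilde f^\pm\Big).
\end{equation}
Put $\bar U=((\sqrt J,\sqrt J),0,0)$. Since $\Phi(p,q)(v(p)-v(q))=0$ and
$\nabla_p\cdot(v\times\bB)=0$, the first line of \eqref{RVML} is
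$Yf=\cQ(\bar U+U,\bar U+U)$, and $\cQ(\bar U,\bar U)=0$. We set
\begin{gather*}
\cR U=\cQ(\bar U,U)+\cQ(U,\bar U)-\nabla_p\cdot(\sigma\nabla_pf),\\
(\rho_f,\mathbf j_f)=\int(1,v)\sqrt J\,(f^+-f^-)\,dp .
\end{gather*}
The problem becomes
\begin{align}
&Yf=\nabla_p\cdot(\sigma\nabla_pf)+\cR U+\cQ(U,U)\quad\text{with the SRBC},\label{kin}\\
&\partial_t\bE-\curl\bB=-\mathbf j_f,\quad\partial_t\bB+\curl\bE=0,\quad
 \bE\times n_x|_{\partial\Omega}=0,\label{max}\\
&\dv\bE=\rho_f,\quad\dv\bB=0,\quad\bB\cdot n_x|_{\partial\Omega}=0,\label{con}
\end{align}
with $U(0)=U_0$. The definitions and assumptions below are those of \cite{DGOY}.

\begin{definition}\label{fes}
Let $\eta\in L_2V'$. A function $u\in C([0,T];L_2)\cap L_2V$ is a \emph{finite
energy solution} of $Yu=\eta$ with the SRBC if
$$
(u(t),\phi(t))-(u(0),\phi(0))=\int_0^t\big((u,Y\phi)+\langle\eta,\phi\rangle\big)\,dt'
$$
for all $t\le T$ and all $\phi\in C([0,T];L_2)\cap L_2V$ such that
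$Y\phi\in L_2(\Sigma^T)$ and the traces of $\phi$ satisfy the SRBC. For a steady
equation, $u\in V$ and $\phi$ do not depend on $t$.
\end{definition}

\begin{definition}\label{strong}
A triple $U$ is a \emph{strong solution} of \eqref{kin}--\eqref{con} on $[0,T]$ if
\begin{itemize}
\item[--] $f,Yf,\nabla_pf,D^2_pf\in L_2(\Sigma^T)$;
\item[--] $\bE,\bB\in C^1([0,T];L_2(\Omega))$, and $\bE(t),\bB(t)\in W^1_2(\Omega)$ for every $t$;
\item[--] the equations hold a.e., and the initial and boundary conditions hold for the traces.
\end{itemize}
\end{definition}

\begin{assumption}\label{divcurl}
Let $1<s<\infty$. If $\mathbf u,\curl\mathbf u,\dv\mathbf u\in L_s(\Omega)$, and
one of $\mathbf u\times n_x$, $\mathbf u\cdot n_x$ vanishes on $\partial\Omega$,
then $\mathbf u\in W^1_s(\Omega)$ and
$$
\|\mathbf u\|_{W^1_s(\Omega)}\le N\big\||\mathbf u|+|\curl\mathbf u|+|\dv\mathbf u|\big\|_{L_s(\Omega)} .
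$$
\end{assumption}

The system prescribes the initial values $U_{0,k}=(f_{0,k},\bE_{0,k},\bB_{0,k})$
of $\partial_t^kU$. Namely, $U_{0,0}=U_0$ and
\begin{align}
f_{0,k+1}&=-v\cdot\nabla_xf_{0,k}+\nabla_p\cdot(\sigma\nabla_pf_{0,k})+\cR U_{0,k}
 +\sum_{j=0}^k\binom kj\cQ(U_{0,j},U_{0,k-j}),\label{jet}\\
\bE_{0,k+1}&=\curl\bB_{0,k}-\mathbf j_{f_{0,k}},\qquad\bB_{0,k+1}=-\curl\bE_{0,k}.\notag
\end{align}

\begin{assumption}[compatibility]\label{compat}
For $k\le m-1$, the function $f_{0,k}$ is a finite energy solution of the steady
equation \eqref{jet} with the SRBC, $\bE_{0,k}\times n_x=0$ on $\partial\Omega$,
and $U_{0,k}$ satisfies \eqref{con}. For $k\le m-8$, the traces of $f_{0,k}$
satisfy the SRBC.
\end{assumption}

\textit{Functionals.} Fix $\Delta r\in(0,1/42)$ and define $r_1,\dots,r_4$ by
\begin{equation}\label{ri}
1/r_i=1/2-(i-1)(1/6-\Delta r).
\end{equation}
Then $r_1=2<r_2<3<r_3<6$ and $14<r_4<\infty$. With
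$U_k=(f_k,\bE_k,\bB_k)=\partial_t^kU$, let
\begin{align*}
\cE_f&=\sum_{k\le m}\|U_k\|_H^2+\sum_{k\le m-4}\|f_k\|^2_{L_{2,\theta/2^k}},\qquad
\cD_f=\sum_{k\le m}\|f_k\|_V^2+\sum_{k\le m-4}\|f_k\|^2_{V_{\theta/2^k}},\\
\cH_f&=\sum_{i=1}^4\sum_{k\le m-4-i}\|f_k\|^2_{S_{r_i,\theta/2^{k+2i}}}
 +\sum_{k\le m-1}\|(\bE_k,\bB_k)\|^2_{W^1_2}\\
&\qquad+\sum_{i=2}^3\sum_{k\le m-4-i}\|(\bE_k,\bB_k)\|^2_{W^1_{r_i}},\\
\cI_f&=\cE_f+\cH_f,\qquad y_f(T)=\sup_{t\le T}\cI_f(t)+\int_0^T\cD_f(t)\,dt .
\end{align*}
The numbers $\cE_f(0)$ and $\cI_f(0)$ are computed from the $U_{0,k}$.

\begin{theorem}\label{main}
Let $m\ge20$, $\theta\ge2^{21}m$, and $T>0$. Let $r_1,\dots,r_4$ be as in
\eqref{ri}, and let $\Omega$ be a bounded $C^{1,1}$ domain satisfying Assumption
\ref{divcurl}. There is $\varepsilon_0\in(0,1)$, depending only on these
parameters, and for each $\Lambda\ge1$ there is $M>1$, depending on them and on
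$\Lambda$, with the following property. If Assumption \ref{compat} holds and
$$
\cI_f(0)\le\Lambda,\qquad\cE_f(0)\le\varepsilon_0/M,
$$
then:

$(i)$ The system \eqref{kin}--\eqref{con} has a strong solution $U$ on $[0,T]$
with $U(0)=U_0$ and $y_f(T)<\varepsilon_0$.

$(ii)$ For $k\le m$, $f_k$ is a finite energy solution of the $k$-th temporal
derivative of \eqref{kin}, and $f_k(0)=f_{0,k}$.

$(iii)$ For $k\le m$, the pair $(\bE_k,\bB_k)\in C([0,T];L_2(\Omega))$ is a weak
solution of the $k$-th temporal derivative of \eqref{max} with initial value
$(\bE_{0,k},\bB_{0,k})$. For $k\le m-1$ it belongs to
$L_\infty(0,T;W^1_2(\Omega))$ and is a strong solution.

$(iv)$ For $k\le m$, $U_k$ satisfies \eqref{con}, and
$\partial_t\rho_{f_k}+\dv\mathbf j_{f_k}=0$.

$(v)$ Two strong solutions on $[0,T]$ with initial value $U_0$ and with
$y_f(T)<\varepsilon_0$ coincide.
\end{theorem}

\begin{remark}\label{compare}
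Assertions $(i)$--$(v)$ are those of the main theorem of \cite{DGOY}, where $T$ is
small. The constants differ in two further ways.

(a) The statement in \cite{DGOY} assumes only $\cI_f(0)<\infty$, and its $M$ does
not depend on $\cI_f(0)$. We do not prove this uniformity. However, the bound in
$(i)$ contains the inequality $\cI_f(0)<1$. So the case $\Lambda=1$, in which $M$
is independent of the data, covers all data for which $(i)$ can be true. What is
left is a claim about the data alone, namely that smallness of $\cE_f(0)$ forces
$\cI_f(0)\le1$. We do not know whether it holds, and we find no proof of it in
\cite{DGOY}. The iteration there starts from the time-independent triple $U_0$
and requires $y<\varepsilon_0$ of every iterate, which presupposes that
$\|f_0\|_{S_{r_4}}$ is small.

(b) In \cite{DGOY} the lower bound for $\theta$ is listed as independent of $m$,
although the proof there needs $\theta/2^m$ to be large; in \cite{DGY2} it depends
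on $m$. The following example, which is not used later, shows that it must grow
with $m$. Let $m>10\theta$, $0\in\Omega$, $\lambda=L^{\theta/m}$ with $L$ large,
$\bE_0=\bB_0=0$, and
$$
f_0^\pm=\epsilon L^{1-\theta}\cos(\lambda x_1)\,\phi(x_1,Lx_2,Lx_3,p-Le_1),
$$
where $\phi\ne0$ is smooth and supported near $0$. All $\bE_{0,k},\bB_{0,k}$
vanish, Assumption \ref{compat} holds, and $\cI_f(0)<\infty$. On the support,
$v_1=1+O(L^{-2})$ and $v_2,v_3=O(L^{-1})$. By the derivative bounds in
\cite[Lemma 2, Theorem 3]{SG}, the coefficients of $\cQ(\bar U,\cdot)$ are bounded
with all their derivatives, while the terms containing $\sigma[f_{0,j}]$ or
$\sigma[\nabla_pf_{0,j}]$ are exponentially small in $L$. Up to a relative error
$O(1/\lambda)$, the function $f_{0,k}$ therefore arises by applying
$(-\partial_{x_1})^k$ to the cosine. Thus $\cE_f(0)\le N\epsilon^2$, but
$\|f_{0,m-8}\|_{L_{r_4}}\ge N^{-1}\epsilon L^{1-2/r_4-8\theta/m}\to\infty$, which
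is incompatible with $(i)$.
\end{remark}

\subsection{Iteration scheme}

A \emph{test triple} is $W=(\phi,\mathbf e,\mathbf b)$ with $\phi^\pm\in\sD$,
$\mathbf e,\mathbf b,\curl\mathbf e,\curl\mathbf b\in L_2(\Omega)$, and
$\mathbf e\times n_x=0$. Test triples are dense in $V$. For $U\in V$ let
\begin{align*}
\langle\cS U,W\rangle&=\langle\cT f,\phi\rangle-(\bB,\curl\mathbf e)+(\bE,\curl\mathbf b),\\
\cA U&=\cS U+\big(-\nabla_p\cdot(\sigma\nabla_pf)-\cR U,\ \mathbf j_f,\ 0\big).
\end{align*}
We solve only one linear problem,
\begin{equation}\label{lin}
\partial_tU+\cA U=h,\qquad h=(h^+,h^-).
\end{equation}
A solution is a function $U\in C([0,T];H)\cap L_2V$ for which \eqref{lin}, paired
with any test triple, holds in distributions on $(0,T)$. The weak form of
\eqref{kin}--\eqref{max} is \eqref{lin} with $h=\cQ(U,U)$. Assumption
\ref{compat} implies that, for $k\le m-1$,
\begin{equation}\label{jets}
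U_{0,k}\in V,\qquad U_{0,k+1}+\cA U_{0,k}=\sum_{j=0}^k\binom kj\cQ(U_{0,j},U_{0,k-j}).
\end{equation}

From now on
$$
r=r_4,\qquad\beta=400,\qquad\vartheta=2\beta m,\qquad\epsilon=\cE_f(0)^{1/2}.
$$
Note that $\vartheta\le\theta/2^{11}$. We work with the norms
\begin{align*}
\|U\|_{X_\omega}&=\sup_t\|U\|_{H_\omega}+\|U\|_{L_2V_\omega},\\
[U]&=\|p_0^2(|f|+|\nabla_pf|)\|_{L_\infty(\Sigma^T)}+\|(\bE,\bB)\|_{L_\infty((0,T)\times\Omega)},\\
\|U\|_{Z_\omega}&=[U]+\sup_t\big(\|f\|_{S_{2,\omega}}+\|f\|_{S_{r,\omega}}
 +\|(\bE,\bB)\|_{W^1_{r_3}}\big),\\
\tn U_n&=\|U\|_{X_\vartheta}+\sum_{k\le n}\|U_k\|_X+\sum_{k\le n-5}\|U_k\|_Z .
\end{align*}

\begin{proposition}[existence with ten derivatives]\label{ten}
Let the parameters be as in Theorem \ref{main}, let Assumption \ref{compat} hold,
and let $\cI_f(0)\le\Lambda$. If $\epsilon$ is small enough, depending on
$\Lambda$, then $\partial_tU+\cA U=\cQ(U,U)$ has a solution that satisfies
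\eqref{con} and
$$
\tn U_{10}\le N\epsilon,\qquad U_k\in C([0,T];H),\quad U_k(0)=U_{0,k}\quad(k\le10).
$$
\end{proposition}

\section{Method of the proof and organization of the paper}\label{sec4}

\subsection{The linear estimates}

\textit{Only steady estimates.} Multiplication by $p_0$ turns $v\cdot\nabla_x$
into $p\cdot\nabla_x$. After the mirror extension, a steady equation is therefore
already of Kolmogorov type, and no nonlinear change of the momentum variable is
needed. The constant-coefficient estimate of \cite{BCLP} does not see the size of
the factor in front of the transport term. Consequently the estimate for $D_p^2f$
loses no weight on the source. This is what allows us to put the whole
nonlinearity, including its second-order part, on the right-hand side.

\textit{Interpolation instead of descent.} The steady estimate bounds $f$ in $S_s$
by $\partial_tf$ in $L_s$. We prove that the latter is at most a small multiple of
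$\sup_t\|f\|_{S_s}$ plus weighted $L_2$ norms of four temporal derivatives, for
every $s<\infty$. The estimate then closes without reference to $S_s$ norms of
any derivative of $f$.

\textit{One notion of weak solution.} The mirror extension also shows that $\cT$
is skew on its whole domain in $V$. Lions's lemma then solves the coupled
kinetic--Maxwell problem \eqref{lin} in one step.

\subsection{The nonlinear problem}

An iterate must have the initial derivatives $U_{0,k}$. With ten derivatives, the
Taylor polynomial of the data is regular enough to be the first iterate. The
remaining derivatives solve linear equations and are added one at a time.

The following ideas are borrowed. The use of temporal derivatives together with
div-curl and steady estimates, and the boundary chart with a mollified normal, are
from \cite{DGOY}. The mirror extension is from \cite{GHJO}, and the cutoff near
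$\gamma_0$ in Lemma \ref{traces} is from \cite{DGY}. Freezing of coefficients and
the proof of Proposition \ref{energy} are classical (cf.\ \cite{Li}). Kinetic
interpolation inequalities related to \eqref{gn1}--\eqref{gn2} appear in
\cite{PP,DNZ}, and density results related to Lemma \ref{skew} appear in
\cite{NV}. We prove the versions that we need.

\subsection{Organization of the paper}

Section \ref{sec5} contains the linear theory. Proposition \ref{ten} and Theorem
\ref{main} are proved in Sections \ref{sec6} and \ref{sec7}. Appendices
\ref{appA}--\ref{appC}, which do not depend on Sections \ref{sec5}--\ref{sec7},
deal with the collision kernel, the transport operator, and the Kolmogorov
operator.

\section{Regularity theory of the linear problem}\label{sec5}

\subsection{Steady estimates}

\begin{proposition}\label{steady}
Let $2\le s<\infty$.

$(i)$ If $u,\nabla_pu\in L_{s,p_0\omega}$ and
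$\cT u-\nabla_p\cdot(\sigma\nabla_pu)=\eta\in L_{s,\omega}$, then
$u\in S_{s,\omega}$ is specular and
\begin{equation}\label{cz}
\|u\|_{S_{s,\omega}}\le N\|\eta\|_{L_{s,\omega}}+N\big\||u|+|\nabla_pu|\big\|_{L_{s,p_0\omega}} .
\end{equation}

$(ii)$ If $u\in S_{s,\omega}$ is specular, $0\le1/s-1/s'\le1/13$ (with
$s'=\infty$ allowed), and $0<\tau\le1$, then
\begin{align}
\big\||u|+|\nabla_pu|\big\|_{L_{s',p_0^2\omega}}
 &\le N\tau\|u\|_{S_{s,\omega}}+N\tau^{-91}\|u\|_{L_{2,p_0^\beta\omega}},\label{gn1}\\
\|u\|_{L_{s,\omega}}
 &\le N\tau\|u\|_{S_{s,\omega}}+N\tau^{-3+6/s}\|u\|_{L_{2,p_0^\beta\omega}}.\label{gn2}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1: localization.} A partition of unity in $x$ changes $\eta$ only by
a bounded multiple of $u$. So we may assume that $u$ is supported in one of the
charts of Appendix \ref{appB}, and we pass to its mirror extension $\hat u(y,w)$.
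Take a smooth partition of unity $\{\zeta\}$ in $\bR^6$, formed by lattice
translates of one function and subordinate to cubes $K$ of a small side $\delta$.
Let $\sfp$ be the value of $\hat p_0$ at the center of $K$. On $K$ we have
$\hat p_0\sim\sfp$, $|w|\le N\sfp$, and $|G|\le N\sfp^2$, and $\hat\omega$ is
comparable to a constant. The cubes have bounded overlap.

\textbf{Step 2: proof of $(i)$.} By Lemma \ref{mirror},
$$
\sfp^{-1}w\cdot\nabla_y(\zeta\hat u)-\nabla_w\cdot\big(a\nabla_w(\zeta\hat u)\big)=\eta_K,
\qquad a=\frac{\hat p_0}{\sfp}A^{-1}\hat\sigma A^{-T},
$$
where $|\eta_K|\le N(\delta)1_K\big(|\hat\eta|+\sfp|\hat u|+\sfp|\nabla_w\hat u|\big)$.
The matrix $a$ is continuous across $y_3=0$, by \eqref{jump} and because
$\sigma(R_xp)=R_x\sigma(p)R_x$. By Lemma \ref{coef}$(i)$, it is elliptic and
Lipschitz on $K$, with constants independent of $K$ and $\delta$. We extend it to
$\bR^6$ by composing with the nearest-point projection onto $K$. For small
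$\delta$, Lemma \ref{kolm}$(ii)$ applies with $c=1/\sfp$ and gives
$$
\|D_w^2(\zeta\hat u)\|_{L_s}\le N\big\||\hat\eta|+\sfp|\hat u|+\sfp|\nabla_w\hat u|\big\|_{L_s(K)} .
$$
Multiply by the weight, take the $s$-th power, and sum over $K$. This bounds
$D_p^2u$, and the equation then bounds $\cT u$.

\textbf{Step 3: proof of $(ii)$.} Let $\cK=w\cdot\nabla_y-\Delta_w$. By Lemma
\ref{mirror},
$$
\|\cK(\zeta\hat u)\|_{L_s}\le N\sfp^2b_K,
$$
where $b_K$ is the $S_s$ norm of $u$ on the image of $K$. We apply Lemma
\ref{kolm}$(i)$ twice. First take $t=(\tau\sfp^{-4})^{26}\le1$. Since
$1/2-6/13=1/26$, we get
$$
\sfp^2\big\||\zeta\hat u|+|\nabla_w(\zeta\hat u)|\big\|_{L_{s'}}
\le N\tau b_K+N\tau^{-91}\sfp^{366}\|\hat u\|_{L_2(K)} .
$$
Next take $s'=s$ and $t=\tau\sfp^{-2}$, which gives
$$
\|\zeta\hat u\|_{L_s}\le N\tau b_K+N\tau^{-3+6/s}\sfp^6\|\hat u\|_{L_2(K)} .
$$
Multiply by the weight and sum over $K$, using
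$\ell_2\subset\ell_s\subset\ell_{s'}$.
\end{proof}

\subsection{Finite energy solutions}

\begin{proposition}\label{energy}
$(i)$ If $U\in L_2V$ and $\eta=\partial_tU+\cS U\in L_2V'$, then
$U\in C([0,T];H)$ and $\frac d{dt}\|U\|_H^2=2\langle\eta,U\rangle$.

$(ii)$ If $U_0\in H_\omega$ and $\omega h\in L_2V'$, then \eqref{lin} has a unique
solution with $U(0)=U_0$, and
\begin{equation}\label{en}
\|U\|_{X_\omega}\le N\|U_0\|_{H_\omega}+N\|\omega h\|_{L_2V'} .
\end{equation}
If $\int\sqrt Jh^\pm dp=0$ and $U_0$ satisfies \eqref{con}, then
$\partial_t\rho_f+\dv\mathbf j_f=0$, and $U(t)$ satisfies \eqref{con} for all $t$.

$(iii)$ If, moreover, $h,\partial_th\in L_2V'$, $U_0\in V$, and
$U_1:=h(0)-\cA U_0\in H$, then $\partial_tU$ is the solution with source
$\partial_th$ and initial value $U_1$.
\end{proposition}

\begin{proof}
$(i)$ If $W\in V$ and $\cS W\in V'$, then $\langle\cS W,W\rangle=0$. For the
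kinetic component this is Lemma \ref{skew}. For the field, the hypothesis says
that both curls are in $L_2$ and that the electric component has zero tangential
trace, so Green's formula applies. Hence the identity in $(i)$ holds for temporal
mollifications of $U$ and for differences of two of them. We use forward
mollifications on $[0,2T/3]$ and backward ones on $[T/3,T]$. The identity for
differences shows that they converge uniformly in $H$, and we pass to the limit.

$(ii)$ By Lemma \ref{coef}, $\cA-\cS$ is bounded from $V$ to $V'$, and
$\langle(\cA-\cS+\lambda)W,W\rangle\ge N^{-1}\|W\|_V^2$ for large $\lambda$. Let
$\mathcal G$ be the span of the products of test triples with $C^1$ functions of
$t$ that vanish at $T$. Give it the norm $\|W\|_{L_2V}+\|W(0)\|_H$. The form
$$
b(U,W)=\int_0^T\big(-(U,\partial_tW)_H+\langle(\cA+\lambda)U,W\rangle\big)\,dt
$$
is continuous in $U\in L_2V$ for each $W\in\mathcal G$, and
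$b(W,W)\ge N^{-1}\|W\|_{\mathcal G}^2$. Under these two conditions, Lions's lemma
\cite[Ch.~III, Theorem 1.1]{Li} represents every bounded functional on
$\mathcal G$ as $b(U,\cdot)$. We apply it to
$W\mapsto(U_0,W(0))_H+\int_0^Te^{-\lambda t}\langle h,W\rangle\,dt$. By $(i)$,
$e^{\lambda t}U$ is a solution with initial value $U_0$.

A bounded weight $\omega$ preserves $\sD$ and commutes with $\cT$. So $(i)$ applies
to $(\omega f,\bE,\bB)$, for any solution $U$. With \eqref{R} and the ellipticity
of $\sigma$ it yields
$$
\frac d{dt}\|U\|^2_{H_\omega}+N^{-1}\|U\|^2_{V_\omega}
\le N\|U\|^2_{H_\omega}+N\|\omega h\|^2_{V'} .
$$
This proves uniqueness and \eqref{en}. Unbounded weights are reached by letting
$L\to\infty$.

Let $\zeta\in C_0^\infty(\Omega)$. Testing each kinetic equation with
$\zeta\sqrt J$, after a cutoff in $p$, gives the continuity equation by
\eqref{mass}. Testing with $(0,\nabla\zeta,0)$ then shows that $\dv\bE-\rho_f$ is
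constant in $t$. Testing with $(0,0,\nabla\zeta)$, now for all
$\zeta\in W^1_2(\Omega)$, propagates both conditions on $\bB$.

$(iii)$ If $W$ is the solution with data $(\partial_th,U_1)$, then
$U_0+\int_0^tW$ is a solution with data $(h,U_0)$. It equals $U$ by uniqueness.
\end{proof}

Weights for intermediate derivatives need no separate energy estimate.

\begin{lemma}\label{time}
If $0\le k<n\le m$, $0\le\kappa\le\theta$, and $\kappa'=\kappa(1-(k+\frac12)/n)$,
then
$$
\sup_t\|\partial_t^kU\|_{V_{\kappa'}}\le N\|U\|_{L_2V_\kappa}+N\|\partial_t^nU\|_{L_2V}.
$$
\end{lemma}

\begin{proof}
For $\mu\ge1$, Sobolev's inequality on subintervals of length $T/\mu$ gives
$$
\mu^{n-k-1/2}\sup|u^{(k)}|\le N\mu^n\|u\|_{L_2(0,T)}+N\|u^{(n)}\|_{L_2(0,T)} .
$$
Apply this at each $(x,p)$ to $f$ and $\nabla_pf$ with $\mu=p_0^{\kappa/n}$, and at
each $x$ to the field with $\mu=1$. Then square and integrate.
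\end{proof}

\subsection{Regularity from four temporal derivatives}

\begin{proposition}\label{key}
Let $U$ solve \eqref{lin} and satisfy \eqref{con} on an interval of length between
$T/2$ and $T$. Suppose that
$$
\mathsf D:=\sup_t\big(\|h\|_{L_{2,\omega}}+\|h\|_{L_{r,\omega}}\big)
+\sum_{j\le4}\sup_t\|\partial_t^jU\|_{V_{p_0^\beta\omega}}<\infty .
$$
Then $\|U\|_{Z_\omega}\le N\mathsf D$ on that interval.
\end{proposition}

\begin{proof}
Mollification in $t$ preserves the equations on a slightly shorter interval and
does not increase $\mathsf D$. So we may assume that all temporal derivatives of
$(U,h)$ also satisfy the hypotheses, with finite constants. At each time,
\begin{equation}\label{frozen}
\cT f-\nabla_p\cdot(\sigma\nabla_pf)=h+\cR U-\partial_tf .
\end{equation}

\textbf{Step 1: the field.} By \eqref{max}, \eqref{con}, and Assumption
\ref{divcurl}, for $2\le s\le r_3$,
\begin{equation}\label{dc}
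\|(\bE,\bB)\|_{W^1_s}\le N\|(\bE,\bB)\|_{L_s}+N\|\partial_t(\bE,\bB)\|_{L_s}+N\|f\|_{L_s}.
\end{equation}
Use this with $s=2$ for $U$ and for $\partial_tU$. Since
$W^1_2(\Omega)\subset L_6(\Omega)$ and $r_3<6$, the first two terms on the right of
\eqref{dc} are at most $N\mathsf D$ for every such $s$. Thus
\begin{equation}\label{field}
\|(\bE,\bB)\|_{W^1_s}\le N\mathsf D+N\|f\|_{L_s},\qquad2\le s\le r_3 .
\end{equation}

\textbf{Step 2: interpolation in time.} Let $2\le s<\infty$. Suppose that $f(t)$
is specular and that $\mathsf M_s:=\sup_t\|f\|_{S_{s,\omega}}<\infty$. We claim that
\begin{equation}\label{interp}
\sup_t\|\partial_tf\|_{L_{s,\omega}}\le N\tau\mathsf M_s+N\tau^{-3}\mathsf D,\qquad0<\tau\le1 .
\end{equation}
Extend $f$ to $t\in\bR$ by a higher-order reflection and a cutoff. This preserves
specularity and, up to a constant, the norms of $f$ in $L_\infty S_{s,\omega}$ and
$W^4_\infty L_{2,p_0^\beta\omega}$. Let $\Delta_j$, $j\ge0$, be the inhomogeneous
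Littlewood--Paley projections in $t$. The functions $u_j=\partial_t\Delta_jf(t)$
are specular, their sum is $\partial_tf(t)$, and
$$
\|u_j\|_{S_{s,\omega}}\le N2^j\mathsf M_s,\qquad
\|u_j\|_{L_{2,p_0^\beta\omega}}\le N2^{-3j}\mathsf D .
$$
Apply \eqref{gn2} with $\tau2^{-j(1+2/s)}$ in place of $\tau$. Since
$(3-6/s)(1+2/s)=3-12/s^2$, we obtain
$$
\|u_j\|_{L_{s,\omega}}\le N\tau2^{-2j/s}\mathsf M_s+N\tau^{-3}2^{-12j/s^2}\mathsf D .
$$
Summation over $j$ gives \eqref{interp}.

\textbf{Step 3: raising the exponent.} Choose $2=s_0<\dots<s_7=r$ with
$1/s_{i-1}-1/s_i\le1/13$. We show by induction that $f(t)$ is specular and
$\mathsf M_{s_i}\le N\mathsf D$. For $i=0$ this follows from \eqref{frozen},
\eqref{cz}, and \eqref{R}.

Suppose it is known for $s_{i-1}$, and let $s=s_i$. By \eqref{gn1},
$$
\big\||f|+|\nabla_pf|\big\|_{L_{s,p_0^2\omega}}\le N\mathsf D .
$$
The same reasoning for $\partial_tU$ shows that $\partial_tf\in L_\infty L_{s,\omega}$.
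By \eqref{field} with exponent $\min(s,r_3)$ and the embedding
$W^1_{r_3}(\Omega)\subset L_\infty(\Omega)$, we have
$\|(\bE,\bB)\|_{L_s}\le N\mathsf D$. Hence $\|h+\cR U\|_{L_{s,\omega}}\le N\mathsf D$
by H\"older's inequality and \eqref{R}. Now \eqref{cz} gives
$$
\mathsf M_s\le N\mathsf D+N\sup_t\|\partial_tf\|_{L_{s,\omega}}<\infty ,
$$
and \eqref{interp} with small $\tau$ completes the induction.

The remaining terms of $\|U\|_{Z_\omega}$ are bounded by \eqref{gn1} with
$s=r>13$, $s'=\infty$, and by \eqref{field} with $s=r_3$.
\end{proof}

\section{Proof of Proposition \ref{ten}}\label{sec6}

In this section $\tn{\cdot}=\tn{\cdot}_{10}$ and $[U]_*=\sum_{k\le5}[U_k]\le\tn U$.

\textbf{Step 1: bilinear estimates.} Since $p_0^{-2}\in L_2(\bR^3)$, Lemma
\ref{coef} gives
\begin{gather}
\|\omega\cQ(U,W)\|_{L_2V'}\le N[U]\,\|W\|_{L_2V_\omega},\qquad
\|\cQ(U,W)\|_{L_2V'}\le N[W]\,\|U\|_{L_2V},\label{b1}\\
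\sup_t\|\cQ(U,W)\|_{L_{s,\omega}}\le N[U]\,\|W\|_{Z_\omega},\qquad s\in\{2,r\}.\label{b2}
\end{gather}
By \eqref{Q1}, $\cQ$ is also bounded from $V\times V$ to
$L_1(\Omega;W^{-1}_2(\bR^3))$. This justifies Leibniz's rule in $t$ and evaluation
at $t=0$. Put
$$
\|h\|_*=\|p_0^\vartheta h\|_{L_2V'}+\sum_{k\le10}\|\partial_t^kh\|_{L_2V'}
+\sum_{k\le5}\sup_t\|\partial_t^kh\|_{L_2\cap L_r}.
$$
In each term of $\partial_t^k\cQ(U,W)$ with $k\le10$, one factor carries at most
five derivatives. Therefore
\begin{equation}\label{b3}
\|\cQ(U,W)\|_*\le N[U]_*\tn W+N[W]_*\tn U .
\end{equation}

\textbf{Step 2: the map.} Let $\cM$ be the complete metric space of all $W$ with
$\tn W<\infty$ and $\partial_t^kW(0)=U_{0,k}$ for $k\le9$. For $W\in\cM$, let
$U=\Theta W$ solve \eqref{lin} with $h=\cQ(W,W)$ and $U(0)=U_0$. By \eqref{jets}
and ten applications of Proposition \ref{energy}$(iii)$, for $k\le10$ the
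derivative $U_k$ is the solution with data $(\partial_t^kh,U_{0,k})$. By
\eqref{mass}, $U$ and hence every $U_k$ satisfies \eqref{con}.

The estimate \eqref{en} bounds $\|U\|_{X_\vartheta}$ and $\|U_k\|_X$, $k\le10$, by
$N\epsilon+N\|h\|_*$. As $\vartheta/20\ge\beta$, Lemma \ref{time} gives the same
bound for $\sup_t\|U_k\|_{V_\beta}$, $k\le9$. Proposition \ref{key} with $\omega=1$
then gives it for $\|U_k\|_Z$, $k\le5$. The argument also applies to
$\Theta W-\Theta W'$, whose derivatives of order at most ten vanish at $t=0$. So
$\Theta$ maps $\cM$ to itself, and by \eqref{b3},
\begin{equation}\label{contr}
\begin{aligned}
\tn{\Theta W}&\le N_1\epsilon+N_1[W]_*\tn W,\\
\tn{\Theta W-\Theta W'}&\le N_1(\tn W+\tn{W'})\,\tn{W-W'} .
\end{aligned}
\end{equation}

\textbf{Step 3: the first iterate.} Let $W_*=\sum_{k\le9}t^kU_{0,k}/k!$, and note
that $9\le m-8$. For $k\le9$, the norms of $f_{0,k}$ in $S_{2,\vartheta}$ and $S_r$
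and of $(\bE_{0,k},\bB_{0,k})$ in $W^1_{r_3}$ are at most $\Lambda^{1/2}$. Also
$\|U_{0,k}\|_{H_\beta}\le2\epsilon$, and $f_{0,k}$ is specular by Lemma
\ref{traces}. By \eqref{gn1} and the compactness of
$W^1_{r_3}(\Omega)\subset L_\infty(\Omega)$,
$$
\tn{W_*}\le N\Lambda^{1/2},\qquad[W_*]_*\le N\tau\Lambda^{1/2}+N(\tau)\epsilon
\quad(0<\tau\le1).
$$
Thus $W_*\in\cM$. Choose first $\tau$ and then $\epsilon$ small, depending on
$\Lambda$. By \eqref{contr}, $\Theta W_*$ lies in
$$
\cM_0=\{W\in\cM:\tn W\le1/(4N_1)\}.
$$

\textbf{Step 4: contraction.} For small $\epsilon$, \eqref{contr} shows that
$\Theta$ is a contraction of the nonempty closed set $\cM_0$. Its fixed point
satisfies $\tn U\le N_1\epsilon+\tn U/4$. \qed

\section{Proof of Theorem \ref{main}}\label{sec7}

Let $U$ be given by Proposition \ref{ten}, and decrease $\epsilon$ whenever
necessary. In Steps 1 and 2 we show by induction on $n=10,\dots,m$ that
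\begin{equation}\label{ind}
\tn U_n\le N\epsilon,\qquad U_k\in C([0,T];H),\quad U_k(0)=U_{0,k}\quad(k\le n).
\end{equation}
Suppose that \eqref{ind} holds for some $n<m$.

\textbf{Step 1: one more derivative in $X$.} The function $U_n$ solves \eqref{lin}
with source $\cB U_n+h_n$, where
$$
\cB W=\cQ(U,W)+\cQ(W,U),\qquad h_n=\sum_{0<j<n}\binom nj\cQ(U_j,U_{n-j}).
$$
The terms of $h_n$ and $\partial_th_n$ involve only $U_j$ with $j\le n$. In each of
them one index is at most $\lfloor(n+1)/2\rfloor\le n-5$. Hence, by \eqref{b1},
$$
\|h_n\|_{W^1_2V'}\le N\epsilon^2,\qquad
\|\cB W\|_{L_2V'}\le N\epsilon\|W\|_{L_2V},\qquad
\|\cB W\|_{W^1_2V'}\le N\epsilon\|W\|_{W^1_2V}.
$$
Send $W$ to the solution of \eqref{lin} with source $\cB W+h_n$ and initial value
$U_{0,n}$. This map is a contraction of $L_2V$, and $U_n$ is its fixed point. By
\eqref{jets} and Proposition \ref{energy}$(iii)$, it is also a contraction of
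$$
\{W\in W^1_2(0,T;V):W(0)=U_{0,n}\},
$$
a set that contains the constant $U_{0,n}$. The two fixed points coincide. So
$U_{n+1}$ solves the differentiated equation with initial value $U_{0,n+1}$, and
\eqref{en} yields $\|U_{n+1}\|_X\le N\epsilon$.

\textbf{Step 2: one more derivative in $Z$.} Since $\vartheta/(2n+2)\ge\beta$,
Lemma \ref{time} now gives $\sup_t\|U_k\|_{V_\beta}\le N\epsilon$ for $k\le n$. Let
$l=n-5$ and $0<\delta<T/2$, and consider
$$
W=\delta^{-1}\big(U_l(\cdot+\delta)-U_l\big)\quad\text{on }[0,T-\delta].
$$
It has a finite $Z$ norm and satisfies \eqref{con}, and
$\sup_t\|\partial_t^jW\|_{V_\beta}\le N\epsilon$ for $j\le4$. It solves
\eqref{lin} with source $\cQ(W,U)+\cQ(U(\cdot+\delta),W)$ plus a sum of terms
$\cQ(W',W'')$. Each $W'$, $W''$ is a translate of some $U_j$ with $j\le l$, or a
difference quotient of some $U_j$ with $j<l$. Its $Z$ norm is therefore at most
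$N\epsilon$. By Proposition \ref{key} and \eqref{b2},
$$
\|W\|_Z\le N\epsilon+N\epsilon\|W\|_Z .
$$
We absorb the last term and let $\delta\to0$, which gives
$\|U_{l+1}\|_Z\le N\epsilon$. The induction is complete.

\textbf{Step 3: the full weights.} For $\omega=\min(p_0,L)^\theta$ with
$L<\infty$, \eqref{en} and \eqref{b1} give
$\|U\|_{X_\omega}\le N\epsilon+N\epsilon\|U\|_{X_\omega}$. Absorbing the last term
and letting $L\to\infty$, we get $\|U\|_{X_\theta}\le N\epsilon$. By Lemma
\ref{time},
\begin{equation}\label{wts}
\sup_t\|U_k\|_{V_{\theta_k}}\le N\epsilon,\qquad
\theta_k=\theta\Big(1-\frac{k+1/2}m\Big),\quad k\le m-1 .
\end{equation}
We have
$$
\theta_k\ge\theta/2^k\quad(1\le k\le m-4),\qquad
\theta_{k+4}\ge\theta/2^{k+2}+\beta\quad(0\le k\le m-5).
$$
By concavity it suffices to check these inequalities at the endpoints, where they
follow from $m\ge20$ and $\theta\ge4\beta m$.

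Let $\omega_k=\min(p_0,L)^{\theta/2^{k+2}}$ with $L<\infty$. For $k\le m-5$ the
norm $\|U_k\|_{Z_{\omega_k}}$ is finite by \eqref{ind}. Proposition \ref{key},
\eqref{b2}, and \eqref{wts} give
$$
\|U_k\|_{Z_{\omega_k}}\le N\epsilon+N\sum_{j\le k}[U_{k-j}]\,\|U_j\|_{Z_{\omega_k}}
\le N\epsilon+N\epsilon\sum_{j\le k}\|U_j\|_{Z_{\omega_j}} .
$$
Sum over $k$, absorb, and let $L\to\infty$. The result is
\begin{equation}\label{final}
\|U_k\|_{Z_{\theta/2^{k+2}}}\le N\epsilon,\qquad k\le m-5 .
\end{equation}

\textbf{Step 4: assertions $(i)$--$(iv)$.} The bounds \eqref{ind} with $n=m$,
\eqref{wts}, and $\|U\|_{X_\theta}\le N\epsilon$ control $\cE_f$ and $\cD_f$. The
estimate \eqref{dc} with $s=2$, applied to $U_k$, controls $(\bE_k,\bB_k)$ in
$W^1_2$ for $k\le m-1$. The rest of $\cH_f$ is controlled by \eqref{final} and
H\"older's inequality. Altogether,
$$
y_f(T)\le N\cE_f(0).
$$
Once $\varepsilon_0$ is fixed in Step 5, we choose $M>N$ so large that
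$\epsilon^2\le\varepsilon_0/M$ meets all the smallness conditions above. Then
$y_f(T)<\varepsilon_0$. These bounds and Lemma \ref{traces} show that $U$ is a
strong solution, which proves $(i)$.

Each $U_k$, $k\le m$, solves \eqref{lin} with source $\partial_t^k\cQ(U,U)\in L_2V'$.
This gives $(iii)$. Assertion $(iv)$ follows by differentiating \eqref{con} and the
continuity equation in $t$. If $\phi$ is a test function as in Definition
\ref{fes}, then $\partial_t\phi+\cT\phi=Y\phi$ by Lemma \ref{traces}. Applying
Proposition \ref{energy}$(i)$ to $f_k+\phi$ and $f_k-\phi$ and subtracting, we
obtain $(ii)$.

\textbf{Step 5: uniqueness.} Let $U,U'$ be as in $(v)$. By Lemma \ref{traces},
both solve the weak form of the system. Since their temporal derivatives are in
$L_2$, their kinetic components are specular for a.e.\ $t$. So \eqref{gn1} and
$W^1_{r_3}\subset L_\infty$ give $[U]+[U']\le N\varepsilon_0^{1/2}$. The difference
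$W=U-U'$ solves \eqref{lin} with $W(0)=0$ and $h=\cQ(W,U)+\cQ(U',W)$. By
\eqref{en} and \eqref{b1},
$$
\|W\|_X\le N\varepsilon_0^{1/2}\|W\|_X .
$$
We fix $\varepsilon_0\in(0,1)$ with $N\varepsilon_0^{1/2}<1$. Then $W=0$. \qed

\appendix

\section{Auxiliary results about the collision kernel}\label{appA}

In this appendix $(t,x)$ is fixed, norms are taken over $p\in\bR^3$, and
$|U|_s=\|f\|_{W^1_s}+|\bE|+|\bB|$.

\begin{lemma}\label{coef}
$(i)$ We have $N^{-1}I\le\sigma\le NI$ and $|\nabla\sigma|\le N/p_0$. Also
$\sigma(Op)=O\sigma(p)O^T$ for every orthogonal matrix $O$.

$(ii)$ For $2\le s<\infty$,
\begin{gather}
\|\omega\cQ(U,\tilde U)\|_{W^{-1}_2}\le N|U|_2\,\|\omega(|\tilde f|+|\nabla_p\tilde f|)\|_{L_2},\label{Q1}\\
|\cQ(U,\tilde U)|\le N|U|_\infty\big(|\tilde f|+|\nabla_p\tilde f|+|D_p^2\tilde f|\big),\label{Q2}\\
\|\omega\cR U\|_{L_s}\le N\|\omega(|f|+|\nabla_pf|)\|_{L_s}+N|\bE|+N|\bB|,\label{R}\\
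\int\sqrt J\,\cQ^\pm(U,\tilde U)\,dp=0 .\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
The two-sided bound for $\sigma$ is due to Lemou \cite[Corollary 4.5]{Le}; see also
\cite{SG}. The symmetry is clear from \eqref{kernel}. Everything else follows from
two bounds on the kernel, similar to those of \cite{SG}, which we now derive.

Let $d=|p-q|$, and let $\lesssim$ and $\approx$ allow factors $Nq_0^N$. Then
$d\lesssim p_0\lesssim1+d$. Since $p_0q_0-|p||q|\ge p_0/(2q_0)$, we have
$\varrho\approx p_0$ and
$$
\varrho-1=\frac{d^2+|(p-q)\times q|^2}{p_0q_0+1+p\cdot q}\approx\frac{d^2}{p_0},\qquad
|\nabla_p\varrho|=q_0|v(p)-v(q)|\lesssim\min(1,d)\lesssim\frac d{p_0}.
$$
Hence $\varrho^2-1\approx d^2$, $|\mathsf S|\lesssim d^2$, and
$|\nabla_p\mathsf S|\lesssim d$. The scalar factor in \eqref{kernel} is
$\approx p_0/d^3$, and its logarithmic gradient is $\lesssim1/d$. Thus
$$
|\Phi|\lesssim p_0/d,\qquad|\nabla_p\Phi|\lesssim p_0/d^2 .
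$$
The second bound gives $|\nabla\sigma|\le N/p_0$. Moreover,
$$
\sqrt{J(q)}\,|\Phi|\le NJ^{1/4}(q)(1+d^{-1}),\qquad
\sqrt{J(q)}\,|\nabla_p\Phi|\le NJ^{1/4}(q)(1+d^{-2}).
$$
By H\"older's inequality and Schur's test,
\begin{gather*}
\|\sigma[g]\|_{L_\infty}\le N\|g\|_{L_2},\qquad
\|\sigma[g]\|_{W^1_\infty}\le N\|g\|_{L_\infty},\\
\big\|J^{1/4}(|\sigma[g]|+|\nabla\sigma[g]|)\big\|_{L_s}\le N\|g\|_{L_s}.
\end{gather*}
Inserted in \eqref{Q}, the first two inequalities give \eqref{Q1} and \eqref{Q2}.
The second also shows that $\cQ(\bar U,U)-\nabla_p\cdot(\sigma\nabla_pf)$ is a
first-order operator on $f$ with bounded coefficients. The third bounds
$\cQ(U,\bar U)$, because $\omega\sqrt J\le NJ^{1/4}$. This proves \eqref{R}.
Finally, \eqref{mass} holds because
$\sqrt J(\nabla_p-v/2)\cdot\mathbf u=\nabla_p\cdot(\sqrt J\mathbf u)$.
\end{proof}

\section{The transport operator in a domain}\label{appB}

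If $u,Yu\in L_2(\Sigma^T)$, then $u$ has traces on $(0,T)\times\gamma_\pm$, and
Green's formula
\begin{equation}\label{green}
\int_{\Sigma^T}(\phi\,Yu+u\,Y\phi)=\int_{(0,T)\times\partial\Omega\times\bR^3}u\,\phi\;v\cdot n_x
\end{equation}
holds for compactly supported Lipschitz $\phi$ that vanish near $\gamma_0$ and near
$t=0,T$ (see \cite{BP,U}). We use traces only to translate Definitions \ref{fes}
and \ref{strong}.

\begin{lemma}\label{traces}
Let $u,Yu\in L_2(\Sigma^T)$. The traces of $u$ satisfy the SRBC if and only if
$\partial_tu+\cT u=Yu$. This includes the case where $u$ is independent of $t$.
\end{lemma}

\begin{proof}
The identity $\partial_tu+\cT u=Yu$ means that the left side of \eqref{green}
vanishes for all $\phi$ in $C_0^\infty(0,T)\otimes\sD$. By \eqref{green}, the SRBC is
equivalent to its vanishing for those $\phi$ that are zero near $\gamma_0$.

To remove this restriction, extend $n_x$ to a Lipschitz field on
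$\overline\Omega$. Multiply $\phi$ by
$$
\chi_\delta=\chi\big(\delta^{-2}(\operatorname{dist}(x,\partial\Omega)^2+(p\cdot n_x)^2)\big),
$$
where $\chi$ is smooth, $\chi=0$ near $0$, and $\chi=1$ on $[1,\infty)$. The product
still satisfies the SRBC. On the support of $\phi$, the function $Y\chi_\delta$ is
$O(1/\delta)$ and vanishes outside a set $E_\delta$ of measure $O(\delta^2)$. Hence
$\int|u\phi Y\chi_\delta|\le N(\phi)\|u\|_{L_2(E_\delta)}\to0$.
\end{proof}

\textit{Charts.} Near a boundary point, after a rigid motion,
$\Omega=\{x_3<\mathsf g(x')\}$ with $\mathsf g\in C^{1,1}$. Let
$\nu=(-\nabla\mathsf g,1)$, let $\iota$ be a mollifier on $\bR^2$, and put
$$
\Psi(y)=(y',\mathsf g(y'))+y_3\int\nu(y'+y_3z)\iota(z)\,dz .
$$
Each first derivative of the last term has the form
$\int\nu(y'+y_3z)\tilde\iota(z)\,dz$ with $\tilde\iota\in C_0^\infty$, so
$\Psi\in C^{1,1}$. On $y_3=0$, the vectors $\partial_1\Psi,\partial_2\Psi$ are tangent
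to $\partial\Omega$, and $\partial_3\Psi=\nu$ is normal. So $\Psi$ is a local
diffeomorphism that takes $\{y_3<0\}$ to $\Omega$. Define
$$
\psi(y)=\Psi(y',-|y_3|),\qquad A=D\psi,\qquad G=A^{-1}D^2\psi(w,w)\quad(y_3\ne0).
$$
Then $|G|\le N|w|^2$, and
\begin{equation}\label{jump}
A(y',0+)=A(y',0-)\mathbf R=R_xA(y',0-).
\end{equation}
In an interior chart we take $\psi(y)=y$ and omit the references to parity below.
Finitely many charts cover $\overline\Omega$.

The \emph{mirror extension} of $u$ is $\hat u(y,w)=u(\psi(y),A(y)w)$. It is even
with respect to $(y,w)\mapsto(\mathbf Ry,\mathbf Rw)$. For
$\eta=\eta_0+\nabla_p\cdot\eta_1$ we put
$\hat\eta=\hat\eta_0+\nabla_w\cdot(A^{-1}\hat\eta_1)$. By \eqref{jump}, the functions
$\hat p_0$ and $\mathsf J=(\det A)^2$ are Lipschitz across $y_3=0$. Again by
\eqref{jump}, $\phi\mapsto\hat\phi$ maps the elements of $\sD$ supported in the chart
onto the even, compactly supported Lipschitz functions there.

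\begin{lemma}\label{mirror}
Let $u,\nabla_pu,\eta_0,\eta_1$ be locally square integrable on
$\overline\Omega\times\bR^3$ and supported, in $x$, in a compact part of a chart.
Then $\cT u=\eta$ if and only if, in distributions,
$$
\hat\cT\hat u:=w\cdot\nabla_y\hat u-G\cdot\nabla_w\hat u=\hat p_0\hat\eta .
$$
\end{lemma}

\begin{proof}
For $\phi\in\sD$, the chain rule shows that the mirror extension of
$p\cdot\nabla_x\phi$ is $\hat\cT\hat\phi$. Also $dx\,dp=\mathsf J\,dy\,dw$. So the
equation $\cT u=\eta$, tested with $p_0\phi$, states that
$$
-\int\hat u\,\mathsf J\,\hat\cT\varphi\,dy\,dw=\langle\hat p_0\hat\eta,\mathsf J\varphi\rangle
$$
for all even Lipschitz $\varphi$ with compact support. For odd $\varphi$ both sides
vanish. Next,
$$
w\cdot\nabla_y\log\mathsf J=2\operatorname{tr}\big(A^{-1}D^2\psi(w,\cdot)\big)=\nabla_w\cdot G,
$$
and therefore
$\mathsf J\hat\cT\varphi=w\cdot\nabla_y(\mathsf J\varphi)-\nabla_w\cdot(G\mathsf J\varphi)$.
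It remains to regard $\mathsf J\varphi$ as the test function.
\end{proof}

\begin{lemma}\label{skew}
If $u\in V$ and $\cT u\in V'$, then $\langle\cT u,u\rangle=0$.
\end{lemma}

\begin{proof}
For $u\in\sD$ this is the divergence theorem, since the boundary integrand is odd
under $R_x$. So it suffices to find $\phi_j\in\sD$ with $\phi_j\to u$ in $V$ and
$\cT\phi_j\to\cT u$ in $V'$. Radial cutoffs in $p$ commute with $\cT$. Using them and
a partition of unity in $x$, we may assume that $u$ has compact support in a chart.
By Lemma \ref{mirror},
$$
\hat u\in L_2(\bR^3_y;W^1_2),\qquad w\cdot\nabla_y\hat u\in L_2(\bR^3_y;W^{-1}_2).
$$
Mollification in $y$ commutes with $w\cdot\nabla_y$, so it converges in both norms.
Afterwards $\nabla_y\hat u\in L_2$, and mollification in $w$ converges in both norms
as well. With radial mollifiers we obtain smooth even functions $\hat\phi_j$, and
Lemma \ref{mirror} transfers the convergence to $\phi_j\in\sD$.
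\end{proof}

\section{The Kolmogorov operator on the whole space}\label{appC}

Let $\cK=w\cdot\nabla_y-\Delta_w$ on $\bR^6$. We use the following case of
\cite[Theorem 1]{BCLP}: for $1<s<\infty$,
\begin{equation}\label{bclp}
\|D_w^2u\|_{L_s}\le N(s)\big(\|\cK u\|_{L_s}+\|u\|_{L_s}\big),\qquad u\in C_0^\infty(\bR^6).
\end{equation}
It extends to Schwartz functions by a cutoff. We also use Kolmogorov's formula
$$
e^{-t\cK}u(y,w)=(\mathcal N_t*u)(y-tw,w),\qquad
\mathcal N_t(y,w)=t^{-6}\mathcal N_1(t^{-3/2}y,t^{-1/2}w),
$$
where $\mathcal N_1$ is a Gaussian probability density. This semigroup is
contractive in every $L_s$, and both it and its adjoint preserve the Schwartz class.
By Young's inequality, for $s\le s'\le\infty$,
\begin{equation}\label{young}
\|e^{-t\cK}u\|_{L_{s'}}+t^{1/2}\|\nabla_we^{-t\cK}u\|_{L_{s'}}\le Nt^{-6/s+6/s'}\|u\|_{L_s}.
\end{equation}

\begin{lemma}\label{kolm}
Let $2\le s<\infty$, and let $u\in L_s(\bR^6)$ have compact support.

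$(i)$ If $\cK u\in L_s$, $0\le1/s-1/s'\le1/13$, and $t>0$, then
$$
\|u\|_{L_{s'}}+t^{1/2}\|\nabla_wu\|_{L_{s'}}
\le Nt^{1-6/s+6/s'}\|\cK u\|_{L_s}+Nt^{-3+6/s'}\|u\|_{L_2}.
$$

$(ii)$ For $\mu\ge1$ there is $\delta_0=\delta_0(s,\mu)>0$ with the following
property. Let $c>0$, let $a_*$ be a constant symmetric matrix with
$\mu^{-1}I\le a_*\le\mu I$, and let $|a-a_*|\le\delta_0$ and $|\nabla_wa|\le\mu$ on
$\bR^6$. If $\nabla_wu\in L_s$ and
$$
c\,w\cdot\nabla_yu-\nabla_w\cdot(a\nabla_wu)=\eta\in L_s,
$$
then $\|D_w^2u\|_{L_s}\le N(s,\mu)\big\||\eta|+|u|+|\nabla_wu|\big\|_{L_s}$.
\end{lemma}

\begin{proof}
$(i)$ Pairing with Schwartz functions shows that
$u=e^{-t\cK}u+\int_0^te^{-t'\cK}\cK u\,dt'$. Apply \eqref{young}. The integrals
converge because $1/2+6/13<1$.

$(ii)$ Let $\lambda\ge1$. For Schwartz $g$, the function
$u_g=\int_0^\infty e^{-\lambda t}e^{-t\cK}g\,dt$ is Schwartz. It satisfies
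$(\lambda+\cK)u_g=g$ and $\lambda\|u_g\|_{L_s}\le\|g\|_{L_s}$. By \eqref{bclp},
$\|D_w^2u_g\|_{L_s}\le N(s)\|g\|_{L_s}$.

The substitution $w=a_*^{1/2}w'$, $y=c\,a_*^{1/2}y'$ turns
$c\,w\cdot\nabla_y-a_*:D_w^2$ into $\cK$, and it multiplies all $L_s$ norms by the
same factor. So this operator has a resolvent $\mathcal G_\lambda$ such that
$D_w^2\mathcal G_\lambda$ is bounded in $L_s$ and in $L_2$, independently of $c$ and
$\lambda$. For small $\delta_0$, the operator $(a-a_*):D_w^2\mathcal G_\lambda$ has
norm at most $1/2$ in both spaces.

The function $g=\eta+\lambda u+(\nabla_w\cdot a)\cdot\nabla_wu$ has compact support,
so it lies in $L_2\cap L_s$. The Neumann series yields
$\tilde u\in L_2(\bR^3_y;W^2_2)$ with
$$
\lambda\tilde u+c\,w\cdot\nabla_y\tilde u-a:D_w^2\tilde u=g,\qquad
\|D_w^2\tilde u\|_{L_s}\le N\|g\|_{L_s}.
$$
The difference $z=u-\tilde u\in L_2(\bR^3_y;W^1_2)$ solves
$$
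\lambda z+c\,w\cdot\nabla_yz-\nabla_w\cdot(a\nabla_wz)+(\nabla_w\cdot a)\cdot\nabla_wz=0 .
$$
Test this with $z$. The transport term contributes nothing, as one sees by a cutoff
in $w$ and a mollification in $y$. Hence
$$
\lambda\|z\|_{L_2}^2+(2\mu)^{-1}\|\nabla_wz\|^2_{L_2}\le N(\mu)\|z\|_{L_2}\|\nabla_wz\|_{L_2},
$$
and $z=0$ once $\lambda=\lambda(\mu)$ is large.
\end{proof}

\end{document}
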